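\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator*{\ave}{ave}
\newtheorem{thm}{Theorem}
\begin{document}

\begin{center}
{\LARGE A Counting Proof of the\\[4pt] Johnson--Randrianarivony Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Let $X$ be a normed space and $H$ a Hilbert space, which we regard as real. We consider maps $f:X\to H$, with no continuity assumed, such that
\begin{equation}\label{coarse}
\varphi_1(\|x-y\|)\le \|f(x)-f(y)\|\le \varphi_2(\|x-y\|)\qquad (x,y\in X)
\end{equation}
for some non-decreasing $\varphi_1,\varphi_2:[0,\infty)\to[0,\infty)$. When $\varphi_1$ can be taken unbounded, $f$ is a {\sl coarse embedding}.

Dranishnikov, Gong, Lafforgue and Yu \cite{DGLY} found the first obstruction to such embeddings, and it rules out $X=c_0$. In the other direction, Nowak \cite{N} showed that they exist for $X=L_p(\mu)$ when $p\le 2$. Johnson and Randrianarivony \cite{JR} then ruled out $\ell_p$ for every $p>2$, as a case of the theorem below. This note gives a short proof of that theorem from Bessel's inequality and the pigeonhole principle.

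\begin{thm}[\cite{JR}]
Let $(e_n)_n$ be a normalized symmetric basis of a Banach space $X$. If
$$\liminf_{n\to\infty}\frac{\|e_1+\cdots+e_n\|}{\sqrt n}=0,$$
then there is no coarse embedding of $X$ into a Hilbert space.
\end{thm}

We obtain it from an explicit inequality, which needs no basis.

\begin{thm}
Let $e_1,\dots,e_n$ be unit vectors in a normed space $X$, and let $\lambda$ be the largest of the norms $\|\pm e_1\pm\cdots\pm e_n\|$. If $f:X\to H$ satisfies \eqref{coarse}, then
$$\varphi_1\big(\sqrt n/\lambda\big)\le 4\varphi_2(1).$$
\end{thm}

For a symmetric basis, $\lambda\le K\|e_1+\cdots+e_n\|$, where $K$ is the unconditional constant ($K=1$ in the convention of \cite{JR}). The hypothesis of Theorem 1 thus makes $\sqrt n/\lambda$ unbounded in $n$, and Theorem 2 forces $\varphi_1$ to be bounded. So Theorem 2 implies Theorem 1.

The proof in \cite{JR} uses Schoenberg's theorems, an extension theorem for H\"older maps, an invariant mean and a symmetrization. It ends by applying a theorem of Aharoni, Maurey and Mityagin \cite{AMM} on positive definite functions. Randrianarivony \cite{R} developed this method into a characterization of the quasi-Banach spaces that coarsely embed into a Hilbert space. The shortest earlier route that we know is the metric cotype inequality of Mendel and Naor for Hilbert space \cite[Proposition 3.1]{MN}; see \cite[Section 4.4]{W} for a recent version. There one expands a function on the torus $(\mathbb Z/m\mathbb Z)^n$ in characters, applies Parseval's identity, and compares two trigonometric multipliers. One then places the torus in the complexification of $X$ by means of exponentials, and estimates the resulting distances.

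The closest relative of our argument is the proof of metric cotype for $K$-convex spaces in \cite[Section 4]{MN}. From it we take the idea that the Rademacher coefficients of a map on a cube are differences of averages over faces, and therefore telescope. Approximating an embedding by its local averages goes back to Bourgain \cite{B}. Variants of the Mendel--Naor argument appear in \cite{EMN}, with martingales, and in \cite{CWX}, with a smooth kernel and Bessel's inequality. All these proofs of metric cotype work on a torus and use its translation invariance. Our observation is that neither a torus nor a metric cotype inequality is needed. It is enough to find one row of cubes along which $f$ varies little, and counting the rows of an ordinary box in $X$ produces one. Only finite sums occur, and none of the results mentioned above is used.

Here is the proof of Theorem 2.

\bigskip

\begin{center}STEP 0: PASSING TO THE INTEGER LATTICE\end{center}

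Put $c=\varphi_2(1)$ and $m=\lfloor\sqrt n\rfloor$, so that $m\le\sqrt n\le 2m$. Let $u_1,\dots,u_n$ be the coordinate vectors of $\mathbb Z^n$, and define $F:\mathbb Z^n\to H$ by
$$F(x)=f\Big(\frac1\lambda\sum_{i=1}^n x_ie_i\Big).$$
Throughout, $\varepsilon$ ranges over $\{-1,1\}^n$. By \eqref{coarse} and the definition of $\lambda$,
\begin{equation}\label{near}
\|F(x+\varepsilon)-F(x)\|\le c\qquad\text{for all $x$ and $\varepsilon$},
\end{equation}
while $\|F(x+2mu_j)-F(x)\|\ge\varphi_1(2m/\lambda)\ge\varphi_1(\sqrt n/\lambda)$ for all $x$ and $j$. It therefore suffices to find one $x$ and one $j$ with
$$\|F(x+2mu_j)-F(x)\|\le 4c.$$

\begin{center}STEP 1\end{center}

For $x\in\mathbb Z^n$ and $1\le j\le n$, set
$$d_j(x)=\ave_{\varepsilon}\ \varepsilon_j\big(F(x+\varepsilon)-F(x)\big).$$
Since $\ave_\varepsilon\varepsilon_i\varepsilon_j=0$ for $i\ne j$, expanding the square gives Bessel's inequality:
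\begin{align*}
0&\le\ave_\varepsilon\Big\|F(x+\varepsilon)-F(x)-\sum_{j=1}^n\varepsilon_jd_j(x)\Big\|^2\\
&=\ave_\varepsilon\|F(x+\varepsilon)-F(x)\|^2-\sum_{j=1}^n\|d_j(x)\|^2 .
\end{align*}
So $\sum_j\|d_j(x)\|^2\le c^2$ by \eqref{near}, and by Cauchy--Schwarz
\begin{equation}\label{bessel}
\sum_{j=1}^n\|d_j(x)\|\le c\sqrt n .
\end{equation}

\begin{center}STEP 2\end{center}

Add up \eqref{bessel} over the $m^n$ points of the box $\{0,2,\dots,2m-2\}^n$. The total is at most $m^nc\sqrt n$. For each $j$, the box splits into $m^{n-1}$ rows $\{x+2ku_j:0\le k<m\}$, one for each of its points $x$ with $x_j=0$. Assign each term $\|d_j(y)\|$ of the total to the row through $y$ in direction $j$. There are $nm^{n-1}$ rows altogether, so one of them satisfies
\begin{equation}\label{row}
\sum_{k=0}^{m-1}\|d_j(x+2ku_j)\|\le\frac{m^nc\sqrt n}{nm^{n-1}}=\frac{mc}{\sqrt n}\le c .
\end{equation}
Fix this $x$ and this $j$.

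\begin{center}STEP 3\end{center}

For $y\in\mathbb Z^n$, let $a(y)$ be the average of $F$ over the face $\{y+\varepsilon:\varepsilon_j=-1\}$ of the cube centered at $y$. By \eqref{near}, $\|a(y)-F(y)\|\le c$. The opposite face is
$$\{y+\varepsilon:\varepsilon_j=1\}=\{y+2u_j+\varepsilon:\varepsilon_j=-1\},$$
so the average of $F$ over it is $a(y+2u_j)$. The definition of $d_j$ now reads
$$2d_j(y)=a(y+2u_j)-a(y).$$
These differences telescope along the row from Step 2, and \eqref{row} gives
$$\|a(x+2mu_j)-a(x)\|\le 2c.$$
Replacing $a$ by $F$ costs at most $c$ at each end. Hence
$$\|F(x+2mu_j)-F(x)\|\le 4c,$$
as required in Step 0. This proves Theorem 2, and with it Theorem 1. \hfill$\square$

\end{document}
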